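\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\C}{\mathbb C}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vt}{\mathbin{\overline{\otimes}}}
\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\one}{\mathbf 1}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Dilatable Schur multipliers]{Absolute dilations and isometric dilations of Schur multipliers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $(\Omega,\mu)$ be a $\sigma$-finite measure space, not necessarily separable, and let
$1<p\neq2<\infty$. We show that a unital Schur multiplier $T_\phi$ on $B(L^2(\Omega))$ is
absolutely dilatable as soon as its restriction to the Schatten class $S^p$ dilates to an
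invertible isometry of some non-commutative $L^p$-space. This happens exactly when
$\phi(s,t)=\tau(d(s)^*d(t))$ for a measurable family of unitaries in a finite von Neumann
algebra with a separable predual. We obtain completely positive Schur and Fourier multipliers
without any isometric dilation, which answers a question of Arhancet. We then drop unitality.
The symbols with a completely isometric dilation are the functions
$\Tr(a(s)\rho^{1/p}d(t)\rho^{1-1/p})$, where $\rho$ is a state and $a,d$ take contractive values.
The same description holds for isometric dilations if $\mu$ has no atom,
and it fails for some finite $\Omega$.
\end{abstract}

\section{Introduction}
By Akcoglu's theorem \cite{AS}, positive contractions on classical $L^p$-spaces, $1<p<\infty$,
dilate to invertible isometries. Junge and Le Merdy \cite{JLM} proved that this is false for
completely positive contractions on Schatten classes. It is then natural to ask which
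operators on these classes can be dilated. This paper deals with Schur multipliers.

Throughout, $1<p\neq2<\infty$ and $q=p/(p-1)$. We let $L^p(M)$ denote the Haagerup $L^p$-space of
a von Neumann algebra $M$. An operator $T$ on $S^p(H)$, or on any non-commutative $L^p$-space,
has an \emph{isometric dilation} if
$$
T^k=QU^kJ,\qquad k\geq0,
$$
for some invertible isometry $U$ of some $L^p(M)$, and some contractions $J$ into $L^p(M)$ and
$Q$ on $L^p(M)$. The dilation is \emph{completely isometric} if, moreover, $J,Q$ are complete
contractions and $U$ is a complete isometry. We do not require $M$ to be semi-finite.
Following \cite{JLM}, we say that $T\colon S^p(H)\to S^p(H)$ has a \emph{rigid factorization} if $T=K^*V$ for two
isometries $V\colon S^p(H)\to L^p(M)$ and $K\colon S^q(H)\to L^q(M)$. An isometric dilation provides
one, namely $V=UJ$ and $K=Q^*$, because $QJ$ is the identity.

An operator $T$ on $B(H)$ is \emph{absolutely dilatable} if $T^k=\mathbb EU^kJ$ for all $k\geq0$, where
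$J$ is a normal unital trace preserving embedding of $B(H)$ into a semi-finite von Neumann
algebra, $\mathbb E$ is the associated conditional expectation and $U$ is a trace preserving automorphism.
Such a $T$ is unital and has an isometric dilation on $S^p(H)$ \cite[Remark 2.2 and Proposition 2.3]{DL}.

Let $(\Omega,\mu)$ be a $\sigma$-finite measure space. For $\phi\in L^\infty(\Omega^2)$, let $T_\phi$
be the map which multiplies the kernel of an integral operator on $L^2(\Omega)$ by $\phi$.
Extending the matrix case due to Haagerup and Musat \cite{HM}, Duquet and Le Merdy
\cite[Theorem 1.1]{DL} showed that if $L^2(\Omega)$ is separable, then $T_\phi$ has an absolute dilation
in an algebra with a separable predual if and only if (ii) below holds. Without separability,
they obtained a weaker description, by a unitary whose values may lie outside the finite algebra
\cite[Theorem 7.1]{DL}. The latter was extended to bimodule maps by Chatzinikolaou, Todorov and
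Turowska \cite{CTT}. The work closest to ours is that of Duquet \cite{Du}. He proved that for
\emph{discrete} $\Omega$, a unital positive Schur multiplier with a \emph{completely} isometric dilation
on a \emph{semi-finite} $L^p$-space is absolutely dilatable.

Our main result removes all these restrictions. Here $L^\infty_\sigma(\Omega;N)$ is the space of
essentially bounded $w^*$-measurable functions from $\Omega$ into $N$.

\begin{theorem}\label{Main}
Let $(\Omega,\mu)$ be $\sigma$-finite, let $\phi\in L^\infty(\Omega^2)$ and let $1<p\neq2<\infty$.
The following assertions are equivalent.
\begin{itemize}
\item[(i)] $T_\phi$ is bounded on $B(L^2(\Omega))$ and absolutely dilatable.
\item[(ii)] There exist a von Neumann algebra $N$ with a separable predual, a normal faithful
tracial state $\tau$ on $N$ and a unitary $d\in L^\infty_\sigma(\Omega;N)$ such that
$$
\phi(s,t)=\tau\bigl(d(s)^*d(t)\bigr)\qquad\text{for a.e. }(s,t)\in\Omega^2.
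$$
\item[(iii)] $T_\phi$ is bounded and unital on $B(L^2(\Omega))$, and has an isometric dilation on $S^p(L^2(\Omega))$.
\item[(iv)] $T_\phi$ is bounded and unital on $B(L^2(\Omega))$, and has a rigid factorization on $S^p(L^2(\Omega))$.
\end{itemize}
\end{theorem}

The value $p=2$ has to be excluded, since all Hilbert space contractions have a unitary dilation.
Arhancet \cite{Arh} asked for a completely positive contractive Schur or Fourier multiplier
without any isometric dilation. Examples without a completely isometric dilation were given in
\cite{Du} and by Le Merdy and Zadeh \cite{LZ}. Theorem \ref{Main} settles both forms of the question.

\begin{corollary}\label{Ex}
There exist a unital completely positive Schur multiplier on $M_4$, and a unital completely positive Fourier
multiplier on the von Neumann algebra of a group of order $72$, which have no isometric dilation for any
$1<p\neq2<\infty$.
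\end{corollary}

We deduce Theorem \ref{Main} from a result on arbitrary symbols, in which the trace is replaced by a state.
Normal states on $N$ are identified with their densities in $L^1(N)$.

\begin{theorem}\label{Gen}
Let $\Omega,\phi,p$ be as in Theorem \ref{Main} and consider the following assertions.
\begin{itemize}
\item[(a)] $T_\phi$ is bounded on $S^p(L^2(\Omega))$ and has an isometric dilation.
\item[(b)] $T_\phi$ is bounded on $S^p(L^2(\Omega))$ and has a completely isometric dilation.
\item[(c)] There exist a von Neumann algebra $N$ with a separable predual, a normal faithful state $\rho$
on $N$ and $a,d$ in the unit ball of $L^\infty_\sigma(\Omega;N)$ such that
\begin{equation}\label{Symbol}
\phi(s,t)=\Tr\bigl(a(s)\rho^{1/p}d(t)\rho^{1/q}\bigr)\qquad\text{for a.e. }(s,t)\in\Omega^2.
\end{equation}
\end{itemize}
Then {\rm (b)} and {\rm (c)} are equivalent. If $\phi=1$ on $E\times E$ for every atom $E$,
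in particular if $\mu$ has no atom, then they are also equivalent to {\rm (a)}.
\end{theorem}

The hypothesis on atoms cannot be dropped, and algebras which are not semi-finite cannot be avoided.

\begin{theorem}\label{Sharp}
Let $1<p\neq2<\infty$.
\begin{itemize}
\item[(1)] Some Schur multiplier on a finite dimensional $S^p$-space has an isometric dilation but
no completely isometric dilation.
\item[(2)] Some Schur multiplier on a finite dimensional $S^p$-space has a completely isometric dilation,
but none for which $M$ is semi-finite.
\end{itemize}
\end{theorem}

The case left out by Theorem \ref{Gen} is covered by Theorem \ref{Struct}, which describes all
operators on $S^p(H)$ with an isometric dilation. It shows that they are exactly those with a rigid factorization.
We do not describe the non unital symbols which can be dilated in a semi-finite algebra.

Section 2 contains background and two lemmas, and Section 3 treats general operators on $S^p(H)$.
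Theorems \ref{Gen}, \ref{Main} and \ref{Sharp} are proved in Sections 4, 5 and 6, respectively.

\section{Background and preparatory results}
We refer to \cite{Terp,PX,HJX} for non-commutative $L^p$-spaces. The duality between $L^p(M)$ and $L^q(M)$
is given by $\Tr(xy)$, and these spaces are strictly convex. A map on $L^p(M)$ is a complete contraction (isometry) if
its entrywise extensions to the spaces $L^p(M_n(M))$ are contractions (isometries).
Adjoints of complete contractions are complete contractions.
Whenever a normal state $\rho$ on an algebra $N$ is given, we write
$$
b=\rho^{1/p},\qquad c=\rho^{1/q},
$$
and we let $N^\rho$ be the algebra of all elements of $N$ commuting with $\rho$. If $\rho$ is faithful,
it is a normal faithful tracial state on $N^\rho$. We use three standard facts.

First, $z\mapsto z\otimes b$ is a complete isometry from $L^p(M)$ into $L^p(M\vt N)$. The adjoint of
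$z\mapsto z\otimes c$ is an $M$-bimodule map $L^p(M\vt N)\to L^p(M)$, called the slice map.

Second, a normal faithful conditional expectation $\mathbb E\colon N\to M$ induces isometric inclusions
$L^r(M)\subset L^r(N)$. They respect products, powers and $\Tr$, and take a state $\psi$ to $\psi\circ\mathbb E$.

Third, an anti-isomorphism $z\mapsto z^\circ$ between von Neumann algebras extends isometrically to their
$L^r$-spaces. For bounded $u,v$, for $B\in L^p$ and for $C\in L^q$, we have
\begin{equation}\label{Op}
\Tr(uBvC)=\Tr(v^\circ B^\circ u^\circ C^\circ).
\end{equation}

The equality case of H\"older's inequality is also the starting point of \cite{Du}. We need it in the following form.

\begin{lemma}\label{Equal}
Let $\rho$ be a normal state on $N$, with support $e$, and let $u,v\in N$ be contractions such that
$\Tr(ubvc)=1$. Then $u$ and $v$ commute with $e$, $ue$ is a unitary of $eNe$ commuting with $\rho$,
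and $ve=u^*e$.
\end{lemma}

\begin{proof}
By strict convexity, $ubv=b$. Hence $\norm{\,|u|b}_p=\norm{ub}_p=1$. Now $|u|b$ is the midpoint of the unit vectors
$(|u|\pm i(1-u^*u)^{1/2})b$. These must be equal, so $u^*ub=b$. Likewise, $bvv^*=b$.
Computing $(ubv)(ubv)^*$ and $(ubv)^*(ubv)$, we find $ub^2u^*=b^2=v^*b^2v$.
Thus $ue$ is a partial isometry with initial and final projection $e$, and it commutes with $b$.
Also $u^*e=u^*ueu^*=eu^*$. The same holds for $v^*$. Finally $b=ubv=buv$, whence $euv=e$.
\end{proof}

The next lemma is an $L^p$-version of the embezzlement of entanglement of van Dam and Hayden \cite{DH}.
The idea of implementing a shift on an infinite tensor product comes from Cleve, Liu and Paulsen \cite{CLP}.

\begin{lemma}\label{Emb}
Let $\omega_1,\dots,\omega_n$ be normal states on $M$. There exist a von Neumann algebra $N\supset M$ and
isometric $M$-bimodule maps $\iota_r\colon L^r(M)\to L^r(N)$, $1\leq r<\infty$, such that
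$$
\iota_r(h^{1/r})=\iota_1(h)^{1/r}\quad(h\geq0),\qquad \Tr\bigl(\iota_p(x)\iota_q(y)\bigr)=\Tr(xy),
$$
and such that the states $\iota_1(\omega_1),\dots,\iota_1(\omega_n)$ are unitarily conjugate in $N$.
\end{lemma}

\begin{proof}
Let $(R,\omega)$ be the infinite tensor product of countably many copies of each $(M,\omega_j)$.
For each $j$, relabelling the factors gives an isomorphism $R\vt M\to R$ taking $\omega\otimes\omega_j$ to $\omega$.
So the states $\omega\otimes\omega_j$ lie in one orbit of some group $G$ of automorphisms of $R\vt M$.
Regard $G$ as a discrete group and let $N=(R\vt M)\rtimes G$. Embed $L^r(R\vt M)$ into $L^r(N)$ by the canonical
conditional expectation, and set $\iota_r(x)=\omega^{1/r}\otimes x$. This expectation is $G$-equivariant, so the unitaries
implementing $G$ provide the required conjugations.
\end{proof}

\section{Dilations on $S^p(H)$}
Fix a conjugation $\xi\mapsto\bar\xi$ on the Hilbert space $H$, and let $x\mapsto x^t$ be the associated transposition.
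We set
$$
j(x)=x\oplus x^t\in B(H\oplus H),\qquad \theta(X)=\Phi X^t\Phi,
$$
where $\Phi$ exchanges the two copies of $H$. Then $\theta$ is an anti-automorphism of $B(H\oplus H)$, and the
elements $j(x)$ are exactly the block diagonal operators fixed by $\theta$.

\begin{definition}
An operator $T$ on $S^p(H)$ is called \emph{standard} if there exist a von Neumann algebra $N$, a normal state $\rho$
on $N$ and contractions $u,v\in B(H)\vt N$ such that
\begin{equation}\label{Std}
\tr\bigl(T(x)y\bigr)=\Tr\bigl(u(x\otimes b)v(y\otimes c)\bigr),\qquad x\in S^p(H),\ y\in S^q(H).
\end{equation}
\end{definition}

Compressing $N,u,v$ by the support of $\rho$, we may always assume that $\rho$ is faithful.
Taking direct sums of algebras shows that the set of standard operators is convex. It is stable under
composition with unitary conjugations. If $T$ is standard on $S^p(H\oplus H)$, then so is $\theta T\theta$:
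apply (\ref{Op}) to the tensor product of $\theta$ and the canonical map $N\to N^{\rm op}$.

The following proof is the tensor shift construction of \cite{Ku} and \cite[Subsection 6.2]{DL}, carried out on $L^p$.

\begin{lemma}\label{Shift}
Every standard operator has a completely isometric dilation.
\end{lemma}

\begin{proof}
A contraction is the upper left corner of a unitary $2\times2$ matrix. Replacing $(N,\rho)$ by
$(M_2(N),e_{11}\otimes\rho)$, we may therefore assume that $u,v$ are unitaries.
Let $(N_\infty,\rho_\infty)$ be the infinite tensor product of $(N,\rho)$ over $\mathbb Z$, and let $M=B(H)\vt N_\infty$.
Let $u_i,v_i\in M$ be the copies of $u,v$ which use the $i$-th factor. The shift induces an invertible
complete isometry $\sigma$ of $L^p(M)$. Put
$$
J(x)=x\otimes\rho_\infty^{1/p},\qquad U(z)=u_0\,\sigma(z)\,v_0,
$$
and let $Q\colon L^p(M)\to S^p(H)$ be the slice map. Then
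$$
U^kJ(x)=u_0\cdots u_{k-1}\,(x\otimes\rho_\infty^{1/p})\,v_{k-1}\cdots v_0 .
$$
By (\ref{Std}), slicing along the factor of index $k-1$ removes $u_{k-1},v_{k-1}$ and changes $x$ into $T(x)$.
By induction, $QU^kJ=T^k$.
\end{proof}

\begin{theorem}\label{Struct}
Let $T$ be a bounded operator on $S^p(H)$. Then $T$ has a completely isometric dilation if and only if it is standard.
Furthermore, the following assertions are equivalent.
\begin{itemize}
\item[(1)] $T$ has an isometric dilation.
\item[(2)] $T$ has a rigid factorization.
\item[(3)] There exist $(N,\rho)$ and contractions $u,v\in B(H\oplus H)\vt N$ such that
\begin{equation}\label{Jordan}
2\tr\bigl(T(x)y\bigr)=\Tr\bigl(u(j(x)\otimes b)v(j(y)\otimes c)\bigr),\qquad x\in S^p(H),\ y\in S^q(H).
\end{equation}
\end{itemize}
\end{theorem}

\begin{proof}
We use the generalized Yeadon theorem \cite[Theorem 3.1 and Proposition 3.2]{JRS}. An isometry
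$V\colon S^p(H)\to L^p(M)$ has the form $V(x)=wB\pi(x)$. Here $\pi\colon B(H)\to M$ is a normal Jordan
$*$-monomorphism, $B$ is a positive operator whose spectral projections commute with the range of $\pi$, and
$w\in M$ satisfies $w^*w=\pi(1)=s(B)$. If $V$ is a complete isometry, then $\pi$ is multiplicative.

By \cite{St}, we have $\pi(x)=\pi_1(x)+\pi_2(x^t)$, where $\pi_1,\pi_2$ are normal $*$-homomorphisms with orthogonal ranges
in the von Neumann algebra generated by $\pi(B(H))$. Let $(e_{ik})$ be the matrix units of a real orthonormal
basis of $H$, fix an index $0$ and put $b_l=B\pi_l(e_{00})\in L^p(M)^+$. Then $\norm{b_1}_p^p+\norm{b_2}_p^p=1$ and
$$
V(e_{ik})=w\pi_1(e_{i0})b_1\pi_1(e_{0k})+w\pi_2(e_{k0})b_2\pi_2(e_{0i}).
$$
In other words $V(x)=L(x\otimes b_1\oplus x^t\otimes b_2)R$, where $L$ is the contractive row with entries
$w\pi_l(e_{i0})$ and $R$ is the contractive column with entries $\pi_l(e_{0i})$.

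Assume that $T=K^*V$, and write $K(y)=L'(y\otimes c_1\oplus y^t\otimes c_2)R'$ in the same way. With $u=R'L$ and $v=RL'$, we get
\begin{equation}\label{Raw}
\tr\bigl(T(x)y\bigr)=\Tr\bigl(u(x\otimes b_1\oplus x^t\otimes b_2)v(y\otimes c_1\oplus y^t\otimes c_2)\bigr).
\end{equation}
If $V,K$ come from a completely isometric dilation, they are complete isometries and we may take $b_2=0$, $c_2=0$. Then
\begin{equation}\label{RawC}
\tr\bigl(T(x)y\bigr)=\Tr\bigl(u(x\otimes b_1)v(y\otimes c_1)\bigr),\qquad \norm{b_1}_p=\norm{c_1}_q=1,
\end{equation}
for some contractions $u,v\in B(H)\vt M$. Apply Lemma \ref{Emb} to the states $b_1^p$ and $c_1^q$. The formula is unchanged
when $b_1,c_1$ are replaced by $\iota_p(b_1),\iota_q(c_1)$. These are unitary conjugates of $\rho^{1/p},\rho^{1/q}$ for one
state $\rho$, and the unitaries can be absorbed in $u,v$. Hence $T$ is standard. With Lemma \ref{Shift}, this proves the first statement.

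We already know that $(1)\Rightarrow(2)$.

$(2)\Rightarrow(3)$: Apply (\ref{Op}) to (\ref{Raw}), using $\theta$ and the canonical map $M\to M^{\rm op}$. This gives a formula of
the same type over $M^{\rm op}$, with $(b_2^\circ,b_1^\circ,c_2^\circ,c_1^\circ)$ in place of $(b_1,b_2,c_1,c_2)$.
The mean of the two formulas is again of this type, over $M\oplus M^{\rm op}$, with $2^{-1/p}(b_1\oplus b_2^\circ)$ in place of $b_1$, and so on.
So we may assume that $2b_1^p,2b_2^p,2c_1^q,2c_2^q$ are states. Applying Lemma \ref{Emb} to them as above, we obtain (\ref{Jordan}).

$(3)\Rightarrow(1)$: Let $T_0$ be the standard operator on $S^p(H\oplus H)$ defined by $\rho,u,v$. Let $\Delta$ be the projection onto block
diagonal operators. It commutes with $\theta$ and is a mean of two unitary conjugations. Hence
$T_1=\frac12\Delta(T_0+\theta T_0\theta)$ is standard. For any $x$, the operator $T_1(j(x))$ is block diagonal and fixed by $\theta$,
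so it equals $j(x')$ for some $x'$. Moreover
$$
2\tr(x'y)=\tr\bigl(T_1(j(x))j(y)\bigr)=\tr\bigl(T_0(j(x))j(y)\bigr)=2\tr\bigl(T(x)y\bigr).
$$
Thus $T_1j=jT$. The maps $J_0=2^{-1/p}j$ and $Q_0(X)=2^{-1/q}(X_{11}+X_{22}^t)$ are contractions, and $T^k=Q_0T_1^kJ_0$ for all $k\geq 0$.
We conclude by applying Lemma \ref{Shift} to $T_1$.
\end{proof}

\section{Proof of Theorem \ref{Gen}}
Let $H=L^2(\Omega)$, with its usual conjugation, and regard $L^\infty(\Omega)\subset B(H)$.
We write $\xi\eta^*$ for the operator with kernel $\xi(s)\overline{\eta(t)}$. For $w\in B(H)\vt N$, we let
$\eta^*w\xi\in N$ be the slice of $w$ by the functional $z\mapsto(z\xi|\eta)$. For $x=\xi\eta^*$ and $y=\xi'\eta'^*$, we have
\begin{align}
\tr\bigl(T_\phi(x)y\bigr)&=\int_{\Omega^2}\phi(s,t)\,\xi(s)\overline{\eta'(s)}\;\overline{\eta(t)}\xi'(t)\,ds\,dt,\label{Ker}\\
\Tr\bigl(u(x\otimes b)v(y\otimes c)\bigr)&=\Tr\bigl((\eta'^*u\xi)\,b\,(\eta^*v\xi')\,c\bigr).\label{Slice}
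\end{align}
If $N_*$ is separable, then $L^\infty(\Omega)\vt N\simeq L^\infty_\sigma(\Omega;N)$; see \cite[Lemma 3.2]{DL}. This does not require
$L^2(\Omega)$ to be separable.

\begin{lemma}\label{Sep}
Assertion {\rm (c)} holds if and only if $T_\phi$ satisfies {\rm (\ref{Std})} for some $(N,\rho)$ and some contractions
$u,v\in L^\infty(\Omega)\vt N$.
\end{lemma}

\begin{proof}
Suppose first that $N_*$ is separable and that $u,v$ correspond to functions $a,d$. The maps $s\mapsto ca(s)$ and $t\mapsto bd(t)$ are
weakly measurable with values in separable spaces, hence measurable. We have $\eta'^*u\xi=\int\xi\overline{\eta'}a$, and similarly for $v$.
So by (\ref{Ker}) and (\ref{Slice}), the identities (\ref{Std}) and (\ref{Symbol}) are equivalent.

For a general $N$, we may assume that $\rho$ is faithful. Then $L^\infty(\Omega)\vt N$ has a normal faithful state, so the strong topology is metrizable on its
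unit ball. By Kaplansky's theorem, $u$ and $v$ are strong limits of \emph{sequences} in $L^\infty(\Omega)\otimes N$.
Let $N_0$ be the von Neumann algebra generated by the countably many elements of $N$ involved, together with their images under the modular automorphisms
$\sigma^\rho_\lambda$, $\lambda\in\mathbb Q$. It is countably generated and has a normal faithful state, so its predual is separable.
By Takesaki's theorem, there is a $\rho$-preserving conditional expectation onto $N_0$. Hence (\ref{Slice}) has the same value in $N_0$ as in $N$.
As $u,v\in L^\infty(\Omega)\vt N_0$, we are reduced to the first case.
\end{proof}

Lemmas \ref{Sep} and \ref{Shift} give (c)$\,\Rightarrow\,$(b), and (b)$\,\Rightarrow\,$(a) is obvious. We prove the two remaining implications.

Let $\Omega_0$ be the non-atomic part of $\Omega$. Let $\mathcal P$ be the set of all partitions of $\Omega$, modulo null sets, made of the (countably many)
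atoms and of finitely many measurable subsets of $\Omega_0$. It is directed by refinement. Limits over $\mathcal P$ are taken along a fixed
ultrafilter containing the order filter. For $w\in B(H)\vt N$ and $\pi\in\mathcal P$, set
$$
w^\pi=\sum_{E\in\pi}\chi_Ew\chi_E,\qquad \widehat w=w^*\text{-}\lim_\pi w^\pi .
$$
Then $\norm{\widehat w}\leq\norm w$ and $\widehat w$ commutes with all indicator functions. Since $L^\infty(\Omega)$ is maximal abelian,
$\widehat w\in L^\infty(\Omega)\vt N$. By (\ref{Ker}), for all rank one $x,y$ and all $\pi,\pi'\in\mathcal P$, we have
\begin{equation}\label{Cut}
\tr\bigl(T_\phi(x)y\bigr)=\sum_{E\in\pi,\,F\in\pi'}\tr\bigl(T_\phi(\chi_Ex\chi_F)\,\chi_Fy\chi_E\bigr).
\end{equation}

\subsection{Proof of ``(b)$\,\Rightarrow\,$(c)''}
By Theorem \ref{Struct}, $T_\phi$ satisfies (\ref{Std}). By (\ref{Cut}), it still does with $u^\pi,v^{\pi'}$ in place of $u,v$.
The right-hand side of (\ref{Std}) is separately $w^*$-continuous in $(u,v)$. Taking the limit in $\pi$ and then in $\pi'$, we may replace $u,v$ by
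$\widehat u,\widehat v$. Now apply Lemma \ref{Sep}.

\subsection{Proof of ``(a)$\,\Rightarrow\,$(c)''}
Assume (a), and assume that $\phi=1$ on $E\times E$ for every atom $E$. By Theorem \ref{Struct}, $T_\phi$ satisfies (\ref{Jordan}), with $\rho$ faithful.
Write $u=[u_{ik}]$ and $v=[v_{ik}]$ as $2\times2$ matrices over $B(H)\vt N$. With $x^{(1)}=x$ and $x^{(2)}=x^t$, we have
$$
2\tr\bigl(T_\phi(x)y\bigr)=\sum_{i,k=1}^2B_{ik}(x,y),\qquad
B_{ik}(x,y)=\Tr\bigl(u_{ik}(x^{(k)}\otimes b)v_{ki}(y^{(i)}\otimes c)\bigr).
$$
Fix $x=\xi\eta^*$ and $y=\xi'\eta'^*$. Put $\xi_E=\chi_E\xi$, and so on, and
$$
B_{ik}^{E,F}=B_{ik}(\chi_Ex\chi_F,\chi_Fy\chi_E),\qquad m_E=\norm{\xi_E}\norm{\eta'_E},\qquad m'_F=\norm{\eta_F}\norm{\xi'_F}.
$$
Then $|B_{ik}^{E,F}|\leq m_Em'_F$, so all the sums below converge absolutely. We insert this decomposition in (\ref{Cut}). The point is to get rid of
the mixed terms $B_{12}$ and $B_{21}$.

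\smallskip
\emph{Step 1: mixed terms on the non-atomic part.} Fix $F$. By (\ref{Slice}),
$$
B_{12}^{E,F}=\Tr\bigl(({\eta'_E}^{*}u_{12}\overline{\eta_F})\,b\,(\overline{\xi_E}^{\,*}v_{21}\xi'_F)\,c\bigr)=m_Em'_F\Tr(g_Ebh_Ec),
$$
where $g_E,h_E$ are the same slices taken with normalized vectors. Vectors supported by distinct sets $E\in\pi$ are orthogonal, hence
$\sum_Eg_E^*g_E\leq1$ and $\sum_Eh_E^*h_E\leq1$. For $r\leq2$, H\"older's inequality gives $\norm{g\rho^{1/r}}_r^2\leq\rho(g^*g)$.
As one of $p,q$ is less than $2$, we obtain
$$
\sum_E|\Tr(g_Ebh_Ec)|^2\leq\sum_E\norm{g_Eb}_p^2\norm{h_Ec}_q^2\leq1.
$$
For $B_{21}$, the vectors depending on $E$ are on the right. So $\sum_Eg_Eg_E^*\leq1$ and $\sum_Eh_Eh_E^*\leq1$, and the same estimate follows
from the bound $\norm{cg_E}_q\norm{bh_E}_p$. Since $\sum_Fm'_F\leq\norm\eta\norm{\xi'}$, the Cauchy--Schwarz inequality yields
$$
\sum_{E\in\pi,\,E\subset\Omega_0}\ \sum_{F\in\pi'}\bigl(|B_{12}^{E,F}|+|B_{21}^{E,F}|\bigr)
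\leq2\norm\eta\norm{\xi'}\norm{\eta'}\max_{E\in\pi,\,E\subset\Omega_0}\norm{\xi_E}.
$$
The right-hand side tends to $0$ along $\mathcal P$, because $\Omega_0$ has no atom.

\smallskip
\emph{Step 2: mixed terms on atoms.} Let $E$ be an atom. Then $e=\chi_E$ is a rank one projection, $e^t=e$ and $T_\phi(e)=e$.
By (\ref{Jordan}) with $x=y=e$, Lemma \ref{Equal} applies to the state $\frac12j(e)\otimes\rho$. Hence all the $u_{ik},v_{ik}$ commute with $e$, and
\begin{equation}\label{Atom}
u_{ii}e=e\otimes w_i,\qquad v_{ii}e=e\otimes w_i^*,\qquad\text{for some }w_1,w_2\in N^\rho.
\end{equation}
It follows that $B_{12}^{E,F}=B_{21}^{E,F}=0$ for $F\neq E$. The mixed terms with $F=E$ add up to $\kappa_E\tr(xe)\tr(ye)$, where
$\kappa_E=(B_{12}+B_{21})(e,e)$. This is the integral (\ref{Ker}) for the symbol $\kappa_E\chi_{E\times E}$.

\smallskip
\emph{Step 3: the other terms.} We have
$$
\sum_{E,F}\bigl(B_{11}^{E,F}+B_{22}^{E,F}\bigr)
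=\Tr\bigl(u_{11}^\pi(x\otimes b)v_{11}^{\pi'}(y\otimes c)\bigr)+\Tr\bigl(u_{22}^{\pi'}(x^t\otimes b)v_{22}^{\pi}(y^t\otimes c)\bigr).
$$
Take the limit in $\pi$ and then in $\pi'$. Rewrite the last term by (\ref{Op}), using the transposition and the canonical map $N\to N^{\rm op}$.
The limit is then twice the right-hand side of (\ref{Std}) for the algebra $N\oplus N^{\rm op}$, the state $\frac12(\rho\oplus\rho^\circ)$ and the contractions
$$
\widehat u_{11}\oplus\widehat v_{22}^{\,\circ},\qquad \widehat v_{11}\oplus\widehat u_{22}^{\,\circ}.
$$
These belong to $L^\infty(\Omega)\vt(N\oplus N^{\rm op})$, so the proof of Lemma \ref{Sep} applies to them.
Together with Steps 1 and 2, it gives new data $(N,\rho,a,d)$ as in (c), such that (\ref{Symbol}) holds a.e.\ outside the squares $E\times E$, $E$ an atom.
By (\ref{Atom}), we also have $a(E)\in N^\rho$ and $d(E)=a(E)^*$ for every atom $E$.

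\smallskip
\emph{Step 4: correction on the squares.} Since $N^\rho$ is finite, the polar decomposition shows that each $a(E)$ is the mean of two unitaries of $N^\rho$.
Choose one of them at random, with equal probabilities and independently for distinct atoms. Let $\widetilde a(E)$ be the resulting unitary of
$L^\infty(\Sigma)\vt N$, where $\Sigma$ is the underlying probability space, and let $\widetilde d(E)=\widetilde a(E)^*$.
Keep $\widetilde a=a$ and $\widetilde d=d$ on $\Omega_0$, and use the product state. By independence, the right-hand side of (\ref{Symbol})
is unchanged outside the squares. On the squares it becomes $1$, which is the value of $\phi$. This proves (c). \qed

\section{Proof of Theorem \ref{Main}}
We recalled (i)$\,\Rightarrow\,$(iii) in the introduction, and (iii)$\,\Leftrightarrow\,$(iv) is part of Theorem \ref{Struct}.

\subsection{Proof of ``(ii)$\,\Rightarrow\,$(i)''}
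This is the argument of \cite[Subsection 6.2]{DL}. Let $D\in L^\infty(\Omega)\vt N$ correspond to $d$. By (\ref{Ker}) and (\ref{Slice}),
$z\mapsto({\rm id}\otimes\tau)(D^*(z\otimes1)D)$ is a normal extension of $T_\phi$. In the proof of Lemma \ref{Shift}, take $\rho=\tau$, $u=D^*$ and $v=D$.
Then $U$ is induced by a trace preserving automorphism of $B(H)\vt N_\infty$, $J$ by the inclusion of $B(H)$, and $Q$ by the conditional expectation.
The identities $T_\phi^k=QU^kJ$ hold on finite rank operators, hence on $B(H)$ by $w^*$-continuity.

\subsection{Proof of ``(iii)$\,\Rightarrow\,$(ii)''}
If $E$ is an atom, then $T_\phi(\chi_E)=\chi_ET_\phi(1)=\chi_E$, so $\phi=1$ on $E\times E$. Theorem \ref{Gen} therefore provides $(N,\rho,a,d)$ satisfying (\ref{Symbol}).
We claim that
\begin{equation}\label{Diag}
\Tr\bigl(a(s)bd(s)c\bigr)=1\qquad\text{for a.e. }s\in\Omega.
\end{equation}
By the classical description of bounded Schur multipliers (see \cite[Theorem 4.1]{DL}), there are $\alpha,\beta\in L^\infty(\Omega;\ell^2)$ such that
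$\phi(s,t)=(\alpha(t)|\beta(s))$ a.e. Then $T_\phi(z)=\sum_n\overline{\beta_n}z\alpha_n$ on $B(H)$. So unitality means that $(\alpha(s)|\beta(s))=1$ a.e.
Consider the measurable map
$$
\gamma(s)=\bigl(\alpha(s),\beta(s),ca(s),bd(s)\bigr),
$$
with values in the separable space $\ell^2\times\ell^2\times L^q(N)\times L^p(N)$. Let $\nu$ be the image under $\gamma$ of a probability measure equivalent to $\mu$.
The continuous function $(z,z')\mapsto(z'_1|z_2)-\Tr(z_3z'_4)$ vanishes $\nu\otimes\nu$-a.e., hence everywhere on ${\rm supp}\,\nu\times{\rm supp}\,\nu$.
Since $\gamma(s)\in{\rm supp}\,\nu$ for a.e.\ $s$, we obtain (\ref{Diag}).

By Lemma \ref{Equal}, for a.e.\ $s$, $d(s)$ is a unitary of $N^\rho$ and $a(s)=d(s)^*$. Thus (\ref{Symbol}) reads $\phi(s,t)=\rho(d(s)^*d(t))$.
This is (ii), with the algebra $N^\rho$ and the trace $\rho$. \qed

\subsection{Proof of Corollary \ref{Ex}}
Let $\sigma_1,\sigma_2,\sigma_3$ be the Pauli matrices, let $G_0=\{1,i\sigma_1,i\sigma_2,i\sigma_3\}$, and let $Q_8=\pm G_0$ be the quaternion group.
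Choose a unit vector $\xi\in\C^2$ with $\xi\xi^*=\frac12\bigl(1+(\sigma_1+\sigma_2+\sigma_3)/\sqrt3\bigr)$. The four projections $g\xi\xi^*g^*$, $g\in G_0$, span $M_2$.
The matrix $\phi(g,h)=(h\xi|g\xi)$, $g,h\in G_0$, defines a unital completely positive Schur multiplier on $M_4$.

Suppose that $T_\phi$ has an isometric dilation. Then $\phi(g,h)=\tau(d_g^*d_h)$ as in (ii). We get a contradiction by the argument of \cite{HM}.
There is a linear map $\Lambda\colon\C^2\to N$ with $\Lambda(g\xi)=d_g$. The expression $\Lambda(\eta)^*\Lambda(\zeta)-(\zeta|\eta)1$ is a linear function of
$\zeta\eta^*\in M_2$. It vanishes on the four projections, hence identically. So $\Lambda$ maps an orthonormal basis to two isometries with orthogonal ranges,
which is impossible in a finite algebra.

Next, embed $Q_8$ in $SL_2(\mathbb F_3)$ and let $G=\mathbb F_3^2\rtimes Q_8$. The function $(a,g)\mapsto(g\xi|\xi)$ is positive definite on $G$ and equals $1$ at the identity.
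The group $Q_8$ acts freely on the eight non-trivial characters of $\mathbb F_3^2$. So the von Neumann algebra of $G$ has
$\ell^\infty(Q_8)\rtimes Q_8=M_8$ as a direct summand. On this summand, the Fourier multiplier is the Schur multiplier with entries $(h^{-1}\xi|g^{-1}\xi)$, $g,h\in Q_8$.
Thus it acts as $T_\phi$ on an invariant and contractively complemented copy of $S^p_4$. An isometric dilation of the Fourier multiplier would yield one of $T_\phi$. \qed

\section{The non unital discrete case}
We prove Theorem \ref{Sharp}. Dilations pass to adjoints, with the same algebra $M$, and the adjoint of a Schur multiplier is a Schur multiplier.
So we may assume that $p>2$. We set $\delta=\frac1q-\frac12>0$.

\subsection{A family of symbols}
Let $r\geq n\geq1$ be integers with $r\geq2$, and let $\varepsilon=r^{-1/2}$. Let $A=M_m$, where $m=3nr+r-1$, and let $\tau$ be its normalized trace.
Split $\C^m$ into the following coordinate subspaces:
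\begin{itemize}
\item a copy of $\C^n$, with matrix units $e_{kl}$;
\item a space $F=F_1\oplus\cdots\oplus F_n$ with $\dim F_k=r$, and a second copy $\widetilde F$ of $F$;
\item two spaces of dimensions $r-n$ and $nr-1$, with orthogonal projections $g_1$ and $g_2$.
\end{itemize}
Let $f_k$ be the projection onto $F_k$. Let $W$ be the partial isometry with initial space $F$ given by
$W\xi=\varepsilon\xi+(1-\varepsilon^2)^{1/2}\widetilde\xi$, where $\widetilde\xi\in\widetilde F$ is the copy of $\xi$. Consider the real symmetric projections
$$
P=g_1+\sum_le_{ll},\qquad P'_k=f_k,\qquad R_l=e_{ll}+g_2,\qquad R'=WW^*.
$$
They satisfy
$$
PR_l=e_{ll},\qquad Y_k:=R'P'_k=\varepsilon Wf_k .
$$
Comparing ranks, we find partial isometries $\alpha_k,\beta_l\in A$, $1\leq k,l\leq n$, such that
$$
1-\alpha_k^*\alpha_k=P,\quad 1-\alpha_k\alpha_k^*=P'_k,\quad 1-\beta_l\beta_l^*=R_l,\quad 1-\beta_l^*\beta_l=R'.
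$$
Let $S$ be a finite set of unitaries of $A$ which contains the identity matrix $\one$ and spans $A$. We choose it so that the tensors $\bar w\otimes w$, $w\in S$,
span the same space as those coming from all unitaries $w$. Put $\alpha_w=w^*$ and $\beta_w=w$ for $w\in S$, and let $\Omega=S\sqcup\{1,\dots,n\}$.
Given an $n\times n$ matrix $z$, extended by zero to $\Omega^2$, set
$$
\phi_z(i,i')=\tau(\alpha_i\beta_{i'})+z_{ii'},\qquad i,i'\in\Omega.
$$

\begin{lemma}\label{Rigid}
Assume that $\phi_z(i,i')=\Tr(a_ibd_{i'}c)$ for some $(N,\rho)$ with $\rho$ faithful and some contractions $a_i,d_i\in N$.
Then there exist a $*$-homomorphism $\Lambda_+$ and a $*$-anti-homomorphism $\Lambda_-$ from $A$ into $N^\rho$, with $\Lambda_+(\one)+\Lambda_-(\one)=1$,
and contractions $a'_k,d'_l\in N$, such that
\begin{equation}\label{Extra}
z_{kl}=\Tr\Bigl(a'_k\bigl(\Lambda_+(e_{ll})+\Lambda_-(Y_k)\bigr)b\;d'_l\bigl(\Lambda_+(Y_k)+\Lambda_-(e_{ll})\bigr)c\Bigr).
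\end{equation}
\end{lemma}

\begin{proof}
For $w\in S$ we have $\phi_z(w,w)=1$. By Lemma \ref{Equal}, $d_w$ is a unitary of $N^\rho$ and $a_w=d_w^*$. Replacing $a_i,d_i$ by $a_id_\one,d_\one^*d_i$,
we may assume that $d_\one=1$. Since $\rho(d_w^*d_{w'})=\tau(w^*w')$, the map $w\mapsto d_w$ extends to a unital linear map $\Lambda\colon A\to N^\rho$ with
$\rho(\Lambda(x)^*\Lambda(y))=\tau(x^*y)$. The expression $\Lambda(x)^*\Lambda(y)-\tau(x^*y)1$ is linear in $\bar x\otimes y$. By the choice of $S$, we deduce that
$\Lambda(w)^*\Lambda(w)=1$ for all unitaries $w$. Expanding this to second order for $w=e^{ish}$, $h=h^*$, shows that $\Lambda$ is a Jordan $*$-homomorphism.
So $\Lambda=\Lambda_++\Lambda_-$ as in the statement, by \cite{St}.

Put $a'_k=a_k-\Lambda(\alpha_k)$ and $d'_l=d_l-\Lambda(\beta_l)$. The entries $\phi_z(k,w)$ and $\phi_z(w,l)$, $w\in S$, show that
$\rho(a'_k\Lambda(x))=\rho(\Lambda(x)d'_l)=0$ for all $x\in A$. Hence $z_{kl}=\Tr(a'_kbd'_lc)$.

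The element $h=\Lambda(\beta_l)$ is a partial isometry of $N^\rho$ and $\rho(h^*d_l)=\rho(h^*h)$. Therefore
$$
\rho\bigl(|d_lh^*h-h|^2\bigr)\leq2\rho(h^*h)-2\operatorname{Re}\rho(h^*d_l)=0,
$$
so $d_lh^*h=h$. As $d_l$ is a contraction, this forces $d'_l=(1-hh^*)d_l(1-h^*h)$. The same argument applies to $a_k$. Thus $a'_k,d'_l$ are contractions and
\begin{align*}
a'_k&=\bigl(\Lambda_+(P'_k)+\Lambda_-(P)\bigr)\,a'_k\,\bigl(\Lambda_+(P)+\Lambda_-(P'_k)\bigr),\\
d'_l&=\bigl(\Lambda_+(R_l)+\Lambda_-(R')\bigr)\,d'_l\,\bigl(\Lambda_+(R')+\Lambda_-(R_l)\bigr).
\end{align*}
These projections commute with $b$ and $c$. Inserting them in $\Tr(a'_kbd'_lc)$ gives (\ref{Extra}).
\end{proof}

In this situation, $\rho\circ\Lambda_\pm=\lambda_\pm\tau$ for some $\lambda_\pm\geq0$ with $\lambda_++\lambda_-=1$. Consequently
\begin{equation}\label{Norms}
\norm{\Lambda_\pm(x)\rho^{1/s}}_s=(\lambda_\pm/m)^{1/s}\norm x_{S^s},\qquad \norm{e_{ll}}_{S^s}=1,\qquad\norm{Y_k}_{S^s}=\varepsilon r^{1/s}.
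\end{equation}

To construct dilations, we apply Lemma \ref{Emb} to the states on $A$ whose densities with respect to $\tau$ are $me_{11}$ and $\frac mrf_1$, and we set $\rho=\iota_1(\tau)$.
We obtain $N\supset A$ such that $A\subset N^\rho$ and $\rho=\tau$ on $A$, and a unitary $w_0\in N$ with $w_0e_{11}bw_0^*=r^{-1/p}f_1b$.
Multiplying $w_0e_{11}$ on the left by partial isometries of $A$ from $F_1$ onto $F_k$, we get contractions
\begin{equation}\label{Gamma}
\gamma_k\in f_kNe_{11}\qquad\text{with}\qquad\gamma_kb\gamma_k^*=r^{-1/p}f_kb .
\end{equation}
Note that $r^{-1/p}\tau(Wf_k)=r^{-1/p}\tau(f_kW^*)=r^\delta/m$.

\subsection{Proof of Theorem \ref{Sharp}, (1)}
Choose $n$ with $n^{1/p}\geq4$, and then $r\geq n$ with $r^\delta>12\sqrt n$. Let $h_{kl}=n^{-1/2}e^{2\pi ikl/n}$, which is a symmetric unitary matrix, and let
$z_{kl}=h_{kl}r^\delta/(2m)$.

\smallskip
\emph{$T_{\phi_z}$ has an isometric dilation.} With the data (\ref{Gamma}), define $N$-valued matrices $X,Z$ on $\Omega^2$, supported by $\{1,\dots,n\}^2$, by
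$$
X_{lk}=W\gamma_ke_{1l},\qquad Z_{lk}=h_{lk}e_{l1}\gamma_k^*.
$$
The matrix $X^*X$ is diagonal, with entries $\sum_le_{l1}\gamma_k^*\gamma_ke_{1l}\leq1$, and $Z={\rm diag}(e_{l1})\,h\,{\rm diag}(\gamma_k^*)$. So $X$ and $Z$ are contractions. Set
$$
u=\begin{pmatrix}{\rm diag}(\alpha_i)&0\\X&{\rm diag}(\beta_i^t)\end{pmatrix},\qquad
v=\begin{pmatrix}{\rm diag}(\beta_i)&Z\\0&{\rm diag}(\alpha_i^t)\end{pmatrix}.
$$
We have $X_{lk}=R'X_{lk}P$ and $Z_{lk}=R_lZ_{lk}P'_k$. Thus $u$ is the sum of a diagonal partial isometry and of a contraction from its kernel into the
orthogonal complement of its range, and so is $v$. Hence $u,v$ are contractions. Let $T$ be defined by (\ref{Jordan}), and let $E_{ii'}$ be the matrix units on $\ell^2_\Omega$. Then
$$
2\tr\bigl(T(E_{ii'})E_{i'i}\bigr)=\tau(\alpha_i\beta_{i'})+\tau(\beta_{i'}^t\alpha_i^t)+\Tr(X_{i'i}\,b\,Z_{i'i}\,c)=2\phi_z(i,i'),
$$
because $\Tr(X_{lk}bZ_{lk}c)=h_{lk}r^\delta/m$ by (\ref{Gamma}). So $T_{\phi_z}$ is the mean of the maps $x\mapsto DT(DxD')D'$, where $D,D'$ run over all diagonal sign matrices.
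Each of these maps has the form (\ref{Jordan}), since $j(DxD')=(D\oplus D')j(x)(D'\oplus D)$. By taking a direct sum, so does their mean. Now apply Theorem \ref{Struct}.

\smallskip
\emph{$T_{\phi_z}$ has no completely isometric dilation.} Otherwise, Theorem \ref{Gen} and Lemma \ref{Rigid} give (\ref{Extra}), for some new $(N,\rho)$.
Expand it into four terms. By (\ref{Norms}) and H\"older's inequality, the three terms involving $\Lambda_-$ have modulus at most
$1/m$, $\varepsilon^2r/m$ and $\varepsilon r^{1/p}/m$, hence at most $1/m$ each.

Let $\zeta_{kl}$ be the fourth term. The projections $G_k=Wf_kW^*$ are mutually orthogonal and $Y_k=\varepsilon G_kWf_k$. Hence $|\zeta_{kl}|\leq\varepsilon s_{kl}s'_{kl}$, where
$$
s_{kl}=\norm{\Lambda_+(f_k)c\,a'_k\Lambda_+(e_{ll})}_q,\qquad s'_{kl}=\norm{\Lambda_+(e_{ll})b\,d'_l\Lambda_+(G_k)}_p .
$$
For mutually orthogonal projections $\pi_i$, we have
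$$
\sum_i\norm{y\pi_i}_q^2\leq\norm y_q^2,\qquad\sum_i\norm{x\pi_i}_p^p\leq\norm x_p^p .
$$
The first inequality follows from $\norm{y\pi_i}_q\leq\norm y_q^{1-q/2}\norm{\,|y|^{q/2}\pi_i}_2$. The second one holds because $x^*x\mapsto\sum_i\pi_ix^*x\pi_i$ does not increase the
$L^{p/2}$-norm. Therefore $\sum_ls_{kl}^2\leq(r/m)^{2/q}$ and $\sum_k{s'_{kl}}^2\leq n^{1-2/p}m^{-2/p}$. By the Cauchy--Schwarz inequality,
$$
\sum_{k,l}|\zeta_{kl}|\leq r^\delta m^{-1}n^{\frac32-\frac1p}.
$$
Averaging the resulting bound on $|z_{kl}|$ over the $n^2$ pairs $(k,l)$, we obtain
$$
\tfrac12r^\delta n^{-\frac12}\leq3+r^\delta n^{-\frac12-\frac1p}.
$$
This contradicts the choice of $n$ and $r$. \qed

\subsection{Proof of Theorem \ref{Sharp}, (2)}
Take $n=1$, $r=2$ and $z_{11}=r^\delta/m$. Use the data (\ref{Gamma}), tensored with a probability space carrying a symmetric random sign $\varsigma$. Put
$$
a_1=\alpha_1+\varsigma\gamma_1,\qquad d_1=\beta_1+\varsigma\gamma_1^*W^*,\qquad a_w=\alpha_w,\quad d_w=\beta_w\quad(w\in S).
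$$
These are contractions, since $\gamma_1=P'_1\gamma_1P$ and $\gamma_1^*W^*=R_1\gamma_1^*W^*R'$. By (\ref{Gamma}), $\phi_z(i,i')=\Tr(a_ibd_{i'}c)$.
So $T_{\phi_z}$ is standard and has a completely isometric dilation.

Suppose that it has one with $M$ semi-finite. By (\ref{RawC}), we have $\phi_z(i,i')=\Tr(a_ib_1d_{i'}c_1)$ for some new contractions $a_i,d_i\in M$.
Let $\rho=c_1^q$. Since $\phi_z(\one,\one)=1$, the beginning of the proof of Lemma \ref{Equal} shows that $a_\one b_1d_\one=\rho^{1/p}$ and
$a_\one^*a_\one b_1=b_1=b_1d_\one d_\one^*$. Thus $b_1=a_\one^*\rho^{1/p}d_\one^*$. After compression by the support of $\rho$, Lemma \ref{Rigid} therefore applies
with $N$ semi-finite. By (\ref{Extra}), (\ref{Norms}) and H\"older's inequality,
$$
r^\delta\leq\bigl(\lambda_++\lambda_-r^{1-p/2}\bigr)^{1/p}\bigl(\lambda_+r^{q\delta}+\lambda_-\bigr)^{1/q}.
$$
As $r^{1-p/2}<1<r^{q\delta}$, this forces $\lambda_-=0$, and H\"older's inequality is then an equality. By strict convexity,
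$$
a'_1\Lambda_+(e_{11})b\,d'_1=r^{-1/p}\Lambda_+(f_1W^*)b .
$$
Realize $L^p(N)$ by means of a trace, and let $\nu\in L^p(0,\infty)$ be the singular value function of $\Lambda_+(e_{11})b\neq0$ (see \cite{FK}).
The projection $f_1$ is a sum of $r$ projections equivalent to $e_{11}$ in $A$, and $\Lambda_+(A)$ commutes with $b$. So the right-hand side has
singular value function $s\mapsto r^{-1/p}\nu(s/r)$. This function is dominated by $\nu$ and has the same $L^p$-norm, hence equals $\nu$ a.e.
Consequently $\int_{r^k}^{r^{k+1}}\nu^p$ does not depend on $k\in\mathbb Z$. This is impossible, since $0<\int_0^\infty\nu^p<\infty$. \qed

\end{document}
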